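# Weird Resampling on Any Time Scale: Donsker and Giné–Zinn Theorems for Adaptively Observed Survival Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the data-dependent multiplier bootstrap, which includes the wild and the weird bootstrap, is valid for counting process martingales indexed by a class of functions. Recruitment, treatment and censoring may depend on the entire past of the study. If the accumulated exposure stabilizes and is comparable to a fixed measure, the uniform central limit theorem and consistency of the bootstrap are each equivalent to the Donsker property for independent data. No entropy, mixing or independence condition is needed. The proof places the martingale between two compensated Poisson processes in convex order, which also gives Talagrand's inequality for counting processes. We deduce confidence bands for Aalen–Johansen estimators that are simultaneous in study time and calendar time, and resampling inference for the Cox model. Neither requires a martingale structure on the time scale of the analysis.

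## 1 Introduction

Large sample inference for event histories rests on two theories. Empirical process theory allows general index classes, and its bootstrap theorem is definitive: resampling works precisely for Donsker classes (Giné and Zinn, 1990; for multipliers see van der Vaart and Wellner, 1996, Section 2.9). It needs independent subjects. Martingale theory lets observation depend on the past of the whole sample (Andersen et al., 1993). Its basic limit theorem, however, is uniform only in the time parameter of the filtration.

The weird bootstrap of Andersen et al. (1993, Section IV.1.4) and the wild bootstrap of Lin (1997) and Beyersmann et al. (2013) belong to the second theory. Dobler, Beyersmann and Pauly (2015) united them in the *data-dependent multiplier bootstrap* (DDMB) and justified it for cumulative incidence functions. They emphasized that a multiplicative intensity and a stable risk set suffice, and named multi-state and regression models as the next targets. These were treated by Bluhmki et al. (2018), Dobler et al. (2019) and, in a general martingale framework, Dietrich et al. (2025). Lin et al. (2026) study exchangeable weights for i.i.d. data. All of this work uses a martingale on the time scale of the hazard, independent subjects, or both.

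Many studies have neither. Hazards are functions of age or of time since entry, whereas decisions are taken in calendar time. If a failure at age five leads to the recruitment of a new subject, the risk set at age one depends on what happens at age five. The difficulty is well known for staggered entry (Sellke and Siegmund, 1983; Bilias et al., 1997), response-dependent allocation (Luo et al., 2013) and event-driven trials (Rühl et al., 2023). It also arises for Markov renewal models (Gill, 1980) and modulated renewal processes (Cox, 1972; Oakes and Cui, 1994; Lin and Fine, 2009). Each setting has been handled with its own arguments and conditions.

In calendar time all these problems concern one martingale indexed by a class of functions. Existing general results for such martingales use bracketing or partitioning entropy (Bae and Levental, 1995; Nishiyama, 2000), or sequential complexities (Rakhlin et al., 2015), which are already too large for half-lines.

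We show that no such condition is needed. Under a bound on the *total* exposure, every Donsker class satisfies the martingale central limit theorem, and the DDMB reproduces the limit. Under a two-sided bound the converses hold. Moreover, if the bootstrap distribution then converges to any fixed tight law, that law is the correct one.

The method is to complete the observed events to a Poisson process by adding artificial ones after the study has ended. The reduction of point processes to Poisson processes is classical (Meyer, 1971; Aalen and Hoem, 1978; Kallenberg, 1990), and Haghtalab et al. (2021) use a related embedding in online learning. Convex orderings for jump martingales with dominated local characteristics were studied by Klein et al. (2006). What we exploit is that the added part is centered *given all the data*, so that Jensen's inequality applies in any norm. To our knowledge, the resulting limit theorems and their converses are new.

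Section 2 describes the model. Section 3 contains the Poisson comparison and the main theorem. Confidence bands and Cox regression follow in Section 4, and a discussion in Section 5. The proofs are in the Appendix.

## 2 Notation, Model and Estimators

We map calendar time increasingly onto $[0,1]$. A filtration $(\mathcal G_s)$ satisfying the usual conditions records everything known in the study, and $\mathcal A=\mathcal G_1$. Finitely many events occur, at distinct times $S_j>0$ and with marks $Z_j$ in a standard Borel space $\mathcal Z$. Let
$$N_s=\sum_{S_j\le s}\delta_{Z_j},\qquad M_s=N_s-\Lambda_s,$$
where $\Lambda_s$ is the compensator. These are random measures on $\mathcal Z$, and the subscript is omitted for $s=1$. We call $\Lambda$ the *total exposure*. Our standing assumption is that $s\mapsto\Lambda_s(\mathcal Z)$ is finite and continuous. In asymptotic statements the whole model depends on $n$.

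We write $\mu f=\int f\,d\mu$ and $\|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\mu f|$. The minimum $\mu\wedge\lambda$ and the positive part $(\mu-\lambda)^+$ are taken in the lattice of measures. A Poisson process with mean measure $\mu$ is denoted by $\Pi_\mu$.

Our main example is the following *spell model*. There are finitely many states, with continuous cumulative transition hazards $A_{hk}$ on an age interval $[0,\tau]$. Here "age" means whichever time scale governs the hazards.

* Spell $i$ is observed on $(\sigma_i,\rho_i]$, where $\sigma_i\le\rho_i$ are arbitrary $(\mathcal G_s)$-stopping times. It ends at its transition or is censored before.
* Its state $h_i$ and its continuous, strictly increasing age function $t_i(s)$ are known at $\sigma_i$. During the spell, $t_i(s)\in[0,\tau]$.
* Its transition to $k$ has compensator $1\{\sigma_i<s\le\rho_i\}\,dA_{h_ik}(t_i(s))$. No two transitions occur at the same calendar time.

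One subject may contribute many spells. The total number of spells is $m_n$.

The mark of a transition is its type and the age at which it occurs. Substituting $t=t_i(s)$ gives
$$\Lambda_s(\{hk\}\times dt)=Y_h(s,t)\,dA_{hk}(t),\tag{2.1}$$
where
$$Y_h(s,t)=\#\{i:\ h_i=h,\ \sigma_i<s,\ t_i(\sigma_i)<t\le t_i(\rho_i\wedge s)\}$$
is the risk set at age $t$ in an analysis at calendar time $s$. Equation (2.1) looks like Aalen's model, but $M(\{hk\}\times(0,t])$ need not be a martingale in $t$.

The Nelson–Aalen and Aalen–Johansen estimators at calendar time $s$ are
$$\widehat A_{hk}(s,t)=\int_0^t\frac{N_s(\{hk\}\times du)}{Y_h(s,u)},\qquad \widehat{\mathbf P}_s(u,t)=\prod_{v\in(u,t]}\big(\mathbf I+\widehat{\mathbf A}(s,dv)\big).$$
The diagonal of $\widehat{\mathbf A}$ makes its row sums zero. The product integral of $\mathbf A$ is $\mathbf P(u,t)$. For competing risks, the off-diagonal entries in the initial row of $\mathbf P(0,t)$ are the cumulative incidence functions.

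## 3 The Poisson Comparison and the Multiplier Bootstrap

The first result holds for every sample size. It involves only the total exposure, and not the order in which it was accumulated.

**Theorem 1.** *Let $\lambda,\mu$ be finite deterministic measures with $\lambda\le\Lambda\le\mu$ a.s., where $\lambda=0$ is allowed. On an extension of the probability space there are Poisson processes $\Pi_\lambda\le N\le\Pi_\mu$ such that, for all $f\in L^1(\mu)$,*
$$\mathbb E[(\Pi_\mu-\mu)f\mid\mathcal A]=Mf,\qquad \mathbb E[Mf\mid\Pi_\lambda]=(\Pi_\lambda-\lambda)f.\tag{3.1}$$
*Hence, for every countable $\mathcal F\subset L^1(\mu)$ and every nondecreasing convex $\psi\ge0$,*
$$\mathbb E\,\psi(\|\Pi_\lambda-\lambda\|_{\mathcal F})\le\mathbb E\,\psi(\|M\|_{\mathcal F})\le\mathbb E\,\psi(\|\Pi_\mu-\mu\|_{\mathcal F}).\tag{3.2}$$

**Corollary 1** (Talagrand's inequality). *Let $\Lambda\le\mu$ a.s., and let $\mathcal F$ be a countable class of functions bounded by $1$ in absolute value. Put $m=\mathbb E\|\Pi_\mu-\mu\|_{\mathcal F}$ and $v=\sup_{\mathcal F}\mu f^2+2m$. For $x>0$,*
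$$P\Big(\sup_s\|M_s\|_{\mathcal F}>m+\sqrt{2vx}+x/3\Big)\le e^{-x}.$$

The constants are those of Bousquet (2002) for independent data. In the inequality of Reynaud-Bouret (2006) for counting processes with predictable integrands, the supremum over the class stands inside the variance integral. Here it stands outside.

We turn to the limit theory. Let $\nu\ne0$ be a finite measure, and let $\mathcal F$ be a countable class of measurable functions with envelope $F\ge1$ and $\nu F^2<\infty$. Countability serves only to avoid measurability questions. We call $\mathcal F$ *Donsker* if it is a Donsker class for i.i.d. sampling from $\nu/\nu(\mathcal Z)$.

The set of analysis times is either $\mathcal S=\{1\}$ or $\mathcal S=[0,1]$. The design enters through two conditions:
$$\lim_{K\to\infty}\limsup_{n\to\infty}P\big((\Lambda-Kn\nu)^+F^2>\varepsilon\sqrt n\big)=0\quad\text{for all }\varepsilon>0,\tag{3.3}$$
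$$n^{-1}\Lambda_s(fg)\xrightarrow{p}\Gamma_s(f,g)\quad\text{for all }s\in\mathcal S,\ f,g\in\mathcal F.\tag{3.4}$$
Here $\Gamma$ is deterministic and continuous in $s\in\mathcal S$. In the spell model, (3.3) holds with $\nu(\{hk\}\times dt)=dA_{hk}(t)$ as soon as $m_n=O_p(n)$.

Each event receives a multiplier $D_j$. The multipliers are independent given $\mathcal A$ and satisfy
$$\begin{gathered}\max_j|\mathbb E[D_j\mid\mathcal A]|=o_p(n^{-1/2}),\qquad \max_j|\operatorname{var}(D_j\mid\mathcal A)-1|=o_p(1),\\ P(|D_j|>x\mid\mathcal A)\le P(\xi>x)\quad\text{for all }j\text{ and }x,\end{gathered}\tag{3.5}$$
for a fixed $\xi\ge0$ with $\|\xi\|_{2,1}=\int_0^\infty P(\xi>x)^{1/2}dx<\infty$. The normalized martingale and its DDMB version are
$$W_n(s,f)=n^{-1/2}M_sf,\qquad W_n^D(s,f)=n^{-1/2}\sum_{S_j\le s}D_jf(Z_j).$$
We say that $W_n^D$ *converges conditionally* to $G$ if the bounded Lipschitz distance between its law given $\mathcal A$ and the law of $G$ tends to zero in outer probability.

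**Theorem 2.** *Let the multipliers satisfy (3.5).*

(a) *Suppose that $\mathcal F$ is Donsker and that (3.3) and (3.4) hold. Then $W_n$ converges weakly in $\ell^\infty(\mathcal S\times\mathcal F)$ to a tight centered Gaussian process $G$ with covariance $\Gamma_{s\wedge s'}(f,g)$, and $W_n^D$ converges conditionally to $G$.*

(b) *Let $\mathcal S=\{1\}$ and $P(cn\nu\le\Lambda\le Kn\nu)\to1$ for some $0<c\le K<\infty$. If $W_n$ converges weakly to a tight limit, then $\mathcal F$ is Donsker. If $W_n^D$ converges conditionally to a tight limit, then $\mathcal F$ is Donsker and (3.4) holds, so that $W_n$ has the same limit.*

(c) *Suppose that $\mathcal F$ is Donsker and $P(\Lambda\le n\nu)\to1$, without assuming (3.4). Let $G_\nu$ be the tight centered Gaussian process with covariance $\nu(fg)$. For $x>0$,*
$$\limsup_{n\to\infty}P\Big(\sup_{0\le s\le1}\|W_n(s,\cdot)\|_{\mathcal F}>x\Big)\le2P(\|G_\nu\|_{\mathcal F}\ge x).$$

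**Remark 1.** Under (3.4) and the two-sided bound in (b), the Donsker property, the uniform central limit theorem and consistency of the DDMB are therefore equivalent. Part (c) covers designs that never stabilize. A test calibrated at level $\alpha/2$ for the largest permitted exposure has asymptotic level at most $\alpha$ under any adaptation and any monitoring. The factor 2 cannot be reduced, as the reflection principle shows for $\mathcal F=\{1\}$ and $x\to\infty$.

**Examples 1.** (a) The wild bootstrap with i.i.d. standardized multipliers satisfies (3.5) if they have a moment of order greater than two. For general Donsker classes the $L_{2,1}$ condition cannot be weakened, even with independent data (Ledoux and Talagrand, 1986).

(b) The weird bootstrap uses $D_j=B_j-1$ with $B_j\sim\mathrm{Bin}(Y_j,1/Y_j)$, where $Y_j$ is the final risk set at the mark of event $j$. The mean is zero, the variance is $1-1/Y_j$, and $\mathbb E[e^{B_j}\mid\mathcal A]\le e^{e-1}$. Thus (3.5) holds if $\min_jY_j\to\infty$ in probability.

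(c) The order $\sqrt n$ in (3.3) is sharp, already for indicators of intervals $(0,t]$. Let $\nu$ be Lebesgue measure on $(0,1]$ and $\mathcal S=\{1\}$. First observe $\Pi_{n\nu}$. Then run $\lceil\sqrt n\rceil$ rounds, starting from the interval $(0,1/n]$. In each round, observe a Poisson process of total mass one on the middle third of the current interval. Continue with the right third if there is no event, and with the left third otherwise.

The excess exposure is $\lceil\sqrt n\rceil$, and (3.4) holds with the covariance of Brownian motion. For $t$ in the final interval, the middle thirds to the left of $t$ are exactly those without an event. Hence $W_n(1,1_{(0,t]})=-e^{-1}+o_p(1)$ although $t\le1/n$, so $W_n$ does not converge to Brownian motion. The DDMB does, because the $O_p(\sqrt n)$ additional events are negligible by Kolmogorov's inequality.

There is also a version in discrete time. It applies, for instance, to sequential experiments with i.i.d. subjects and finitely many adaptively assigned treatments.

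**Corollary 2.** *Let $X_1,\dots,X_n$ be adapted, and let $P_i$ be the law of $X_i$ given the past. Suppose that $\sum_iP_i\le Kn\nu$ a.s. for a constant $K$, and that $n^{-1}\sum_i\operatorname{cov}_{P_i}(f,g)$ converges in probability to a constant for all $f,g\in\mathcal F$. If $\mathcal F$ is Donsker, then $n^{-1/2}\sum_i(\delta_{X_i}-P_i)$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centered Gaussian process.*

## 4 Deduced Inference Procedures

### 4.1 Confidence Bands in Study Time and Calendar Time

In the spell model, assume for every non-absorbing state $h$ that
$$m_n=O_p(n),\qquad \sup_{\mathcal S\times(0,\tau]}|Y_h/n-y_h|\xrightarrow{p}0,\qquad \inf_{\mathcal S_0\times(0,\tau]}y_h>0.\tag{4.1}$$
Here $y_h$ is deterministic and continuous in $s$, and $\mathcal S_0\subset\mathcal S$ is the nonempty set of times at which bands are wanted. For $\mathcal S=\{1\}$, the last two requirements are the usual stability condition on the risk set.

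Let $\mathbf V_n^D(s,du)$ be the matrix with off-diagonal entries
$$\frac{n}{Y_h(s,u)}\,W_n^D(s,\{hk\}\times du)$$
and zero row sums. Put
$$\mathbf U_n^D(s,t)=\int_0^t\widehat{\mathbf P}_s(0,u-)\,\mathbf V_n^D(s,du)\,\widehat{\mathbf P}_s(u,t).$$
For fixed $s$ this is the familiar resampling formula. An event keeps its multiplier at all analysis times.

**Theorem 3.** *Assume (3.5) and (4.1). In the supremum norm over $\mathcal S_0\times[0,\tau]$,*
$$\sqrt n\,\big(\widehat{\mathbf A}(s,t)-\mathbf A(t),\ \widehat{\mathbf P}_s(0,t)-\mathbf P(0,t)\big)$$
*converges weakly to a tight centered Gaussian process $(\mathbf V,\mathbf U)$, and $(\mathbf V_n^D,\mathbf U_n^D)$ converges conditionally to the same limit.*

*Let data-dependent weights $\widehat w\ge0$ converge uniformly in probability to a bounded deterministic $w$, and suppose that $wU_{hk}$ is not a.s. zero. If $\widehat c$ is the conditional $(1-\alpha)$-quantile of $\sup\widehat w|U^D_{n,hk}|$, then*
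$$P\Big(\sqrt n\,\widehat w(s,t)\,|\widehat P_{s,hk}(0,t)-P_{hk}(0,t)|\le\widehat c\ \text{ for all }s\in\mathcal S_0,\ t\le\tau\Big)\to1-\alpha.$$

Treatment groups can be included as separate blocks of states. The continuous mapping theorem then justifies the two-sample Kolmogorov–Smirnov and Cramér–von Mises resampling tests, also when adaptive allocation makes the groups dependent.

### 4.2 Cox Regression

Consider spells with one transition type and uniformly bounded, $(\mathcal G_s)$-predictable covariates $X_i(s)$. The compensator of spell $i$ is now
$$1\{\sigma_i<s\le\rho_i\}\,e^{\beta_0^\top X_i(s)}\,dA(t_i(s)).$$
Let $Q^{(r)}(\beta,t)=n^{-1}\sum X_i^{\otimes r}e^{\beta^\top X_i}$. The sum is over the spells at risk at age $t$, with covariates evaluated at that age. Put $\bar x=Q^{(1)}/Q^{(0)}$, and let $v_i$ be the total variation of $X_i$ during its spell. Assume
$$\sum_i(1+v_i)=O_p(n),\qquad \sup_{0<t\le\tau}|Q^{(r)}(\beta_0,t)-q^{(r)}(t)|\xrightarrow{p}0\quad(r=0,1,2).\tag{4.2}$$
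The limits are deterministic, $\inf q^{(0)}>0$, and $\Sigma=\int_0^\tau\big(q^{(2)}-(q^{(1)})^{\otimes2}/q^{(0)}\big)\,dA$ is positive definite.

An event is marked by its age $u$ and covariate value $x$, and we take $\mathcal S=\{1\}$. Let $\widehat\beta$ be the maximum partial likelihood estimator, $nI_n(\beta)$ the observed information, and $\widehat A$ the Breslow estimator. Their DDMB versions are
$$b_n^D=I_n(\widehat\beta)^{-1}\!\int\big(x-\bar x(\widehat\beta,u)\big)\,W_n^D(du,dx),$$
$$B_n^D(t)=\int_0^t\frac{W_n^D(du)}{Q^{(0)}(\widehat\beta,u)}-(b_n^D)^\top\!\int_0^t\bar x(\widehat\beta,u)\,d\widehat A(u).$$

**Theorem 4.** *Under these assumptions and (3.5), $\sqrt n(\widehat\beta-\beta_0,\widehat A-A)$ converges weakly, in the supremum norm on $[0,\tau]$, to a centered Gaussian limit whose first component is $N(0,\Sigma^{-1})$. The pair $(b_n^D,B_n^D)$ converges conditionally to the same limit.*

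**Remark 2.** Let the spells be the first $n$ gaps of a single modulated renewal process, cut off at age $\tau$. Suppose that the gaps and their left-continuous covariate paths form a stationary ergodic sequence with $\mathbb Ev_1<\infty$. Then (4.2) follows from the ergodic theorem, by splitting the summands into monotone parts and using the Glivenko–Cantelli argument. No mixing rate is required.

## 5 Discussion and Outlook

For the first-order validity of the wild and the weird bootstrap, it is enough that the intensity model holds in some filtration and that the total exposure is stable and suitably bounded. The filtration need not run on the time scale of the analysis. At a single analysis time the procedures of Section 4 are the standard ones, so existing software applies.

The results have limits. Exact asymptotic levels require (3.4), which can fail when the final sample size depends on an interim test statistic. Corollary 1 and Theorem 2(c) remain available then, but are in general conservative. The bootstrap results assume continuous compensators. Condition (3.3) does not cover general classes of functions of continuous covariates, for which the exposure is concentrated on the realized values. Theorem 4 avoids this because the covariates enter through finitely many functions. Finally, we make no claim about small-sample coverage.

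## 6 Appendix

We abbreviate van der Vaart and Wellner (1996) by VW. Auxiliary randomizations are independent of the multipliers given $\mathcal A$. We repeatedly use Lenglart's inequality: for $g\ge0$ and $x,x'>0$,
$$P(Ng>x)\le x'/x+P(\Lambda g>x').\tag{6.1}$$

**Lemma 6.1.** *Let $\lambda$ be a finite measure. After an independent randomization, the events can be divided into processes $N^0$ and $N^1$ with compensators $\Lambda^0_s=\Lambda_s\wedge\lambda$ and $\Lambda^1_s=(\Lambda_s-\lambda)^+$.*

*Proof.* Both $\Lambda_s^0$ and $\Lambda_s^1$ are nondecreasing in $s$, and their sum is $\Lambda_s$. They therefore define random measures on $[0,1]\times\mathcal Z$ that are dominated by $\Lambda(ds,dz)$ and continuous in time. They are adapted, since
$$\Lambda_s^0(B)=\inf_C\{\Lambda_s(B\cap C)+\lambda(B\setminus C)\},$$
with $C$ ranging over a countable generating algebra. Hence they are predictable.

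On the predictable $\sigma$-field, $P(d\omega)\Lambda^0(ds,dz)$ has a density $p\in[0,1]$ with respect to the $\sigma$-finite measure $P(d\omega)\Lambda(ds,dz)$. Uniqueness of compensators (Jacod and Shiryaev, 2003, Theorem II.1.8) gives $\Lambda^0(ds,dz)=p\,\Lambda(ds,dz)$ a.s. Attach to event $j$ an independent uniform mark $U_j$, revealed at $S_j$. Assign the event to $N^0$ if $U_j\le p(S_j,Z_j)$, and to $N^1$ otherwise. ∎

We write $M^0$ and $M^1$ for the corresponding martingales.

*Proof of Theorem 1.* Given $\mathcal A$, draw a Poisson process $N'$ with mean measure $\mu-\Lambda$, and put $\Pi_\mu=N+N'$. Then
$$\Pi_\mu-\mu=M+\{N'-(\mu-\Lambda)\},\tag{6.2}$$
which gives the first identity in (3.1). For measurable $g:\mathcal Z\to[0,1]$, the process
$$L_s=e^{\Lambda_sg}\prod_{S_j\le s}(1-g(Z_j))$$
is the stochastic exponential of $-M_sg$, because the compensator is continuous. It is bounded by $e^{\mu(\mathcal Z)}$, so $\mathbb EL_1=1$. Conditioning on $\mathcal A$ yields
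$$\mathbb E\prod_{z\in\Pi_\mu}(1-g(z))=\mathbb E\Big[e^{-(\mu-\Lambda)g}\prod_j(1-g(Z_j))\Big]=e^{-\mu g}.$$
Thus $\Pi_\mu$ is Poisson with mean measure $\mu$.

Next apply Lemma 6.1 and put $\Pi_\lambda=N^0_1$. Its total exposure is exactly $\lambda$, so it is Poisson by the first part. Let $L^0$ be the above exponential formed from $N^0$, and let $f$ be bounded. The bounded martingale $L^0$ and the square integrable martingale $M^1f$ have finite variation and no common jumps. Their product is therefore a martingale. Since $\Lambda^0_1g=\lambda g$ is constant,
$$\mathbb E\Big[M^1_1f\prod_{z\in\Pi_\lambda}(1-g(z))\Big]=0.$$
These products form a multiplicative class that contains $1$ and generates $\sigma(\Pi_\lambda)$. Hence $\mathbb E[M_1^1f\mid\Pi_\lambda]=0$. This extends to $L^1(\mu)$ because $\mathbb E|M_1^1f|\le2\mu|f|$, which proves (3.1).

Taking suprema in (3.1) gives
$$\|M\|_{\mathcal F}\le\mathbb E[\|\Pi_\mu-\mu\|_{\mathcal F}\mid\mathcal A],\qquad \|\Pi_\lambda-\lambda\|_{\mathcal F}\le\mathbb E[\|M\|_{\mathcal F}\mid\Pi_\lambda].$$
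Jensen's inequality gives (3.2). ∎

*Proof of Corollary 1.* Let $T=\|\Pi_\mu-\mu\|_{\mathcal F}$. For large $k$, take $k$ independent trials, each producing a point with sub-probability law $\mu/k$. Let $T_k$ be the analogous supremum for the resulting binomial process. Then $T_k\to T$ in total variation. Exponential moments converge as well, since $T_k$ is at most the number of points plus $\mu(\mathcal Z)$.

The centered summands are bounded by $1+\mu(\mathcal Z)/k$, and their total variance is at most $\sup\mu f^2$. Letting $k\to\infty$ in the inequality of Bousquet (2002) gives
$$\log\mathbb Ee^{\theta(T-m)}\le v(e^\theta-\theta-1),\qquad\theta\ge0.$$
By (3.2), this bound also holds for $\|M\|_{\mathcal F}$. The process $\exp(\theta\|M_s\|_{\mathcal F})$ is a right-continuous submartingale. Doob's inequality and the usual optimization in Bennett's bound finish the proof. ∎

Until the proof of Theorem 2(c) we normalize $\nu(\mathcal Z)=1$, which only changes $c$ and $K$. For a finite partition of $\mathcal F$, let $\mathcal H$ be the set of differences $f-g$ with $f,g$ in the same cell. Let $\eta_z$ be independent random signs and $\xi_z$ independent copies of $\xi$, one for each point. Define
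$$a(t)=\mathbb E\|\Pi_{t\nu}-t\nu\|_{\mathcal H},\qquad b(t)=\mathbb E\Big\|\sum_{z\in\Pi_{t\nu}}\eta_z\xi_z\delta_z\Big\|_{\mathcal H}.$$
Both functions are nondecreasing by Jensen's inequality and subadditive by the triangle inequality.

**Lemma 6.2.** *If $\mathcal F$ is Donsker, then $\limsup n^{-1/2}(a(n)+b(n))$ can be made arbitrarily small by the choice of partition. Conversely, if this is possible for $\limsup n^{-1/2}a(n)$, then $\mathcal F$ is Donsker.*

*Proof.* Let $X_i$ be i.i.d. with law $\nu$. Put $e(k)=\mathbb E\|\sum_{i\le k}(\delta_{X_i}-\nu)\|_{\mathcal H}$ and $d=\sup_{\mathcal H}(\nu h^2)^{1/2}$. The function $e$ is also nondecreasing and subadditive. For an independent $J\sim\mathrm{Poi}(n)$ we thus have
$$e(n)1\{J\ge n\}\le e(J)\le(1+J/n)e(n).$$
Since $P(J\ge n)\ge1/2$ and $\mathbb E|J-n|\le\sqrt n$,
$$\tfrac12e(n)-d\sqrt n\le a(n)\le2e(n)+d\sqrt n.\tag{6.3}$$
In the same way, $b(n)\le2\,\mathbb E\|\sum_{i\le n}\eta_i\xi_i\delta_{X_i}\|_{\mathcal H}$. The multiplier inequality (VW, Lemma 2.9.1) and symmetrization give, for a universal $C$,
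$$\limsup n^{-1/2}b(n)\le C\|\xi\|_{2,1}\big(\limsup n^{-1/2}e(n)+d\big).$$
A Donsker class with integrable envelope is totally bounded in $L^2(\nu)$ and asymptotically equicontinuous in mean (VW, Corollary 2.3.12). Cells of small diameter therefore make both $d$ and $\limsup n^{-1/2}e(n)$ small.

Conversely, the univariate central limit theorem and Fatou's lemma give $\sqrt{2/\pi}\,d\le\limsup n^{-1/2}a(n)$. By (6.3), $\limsup n^{-1/2}e(n)$ can then be made arbitrarily small. This is asymptotic tightness of the empirical process (VW, Theorem 1.5.6). ∎

The next lemma gives finite-dimensional convergence. Its assumption follows from (3.3). It also holds without a dominating measure if $F$ is bounded and $\Lambda(\mathcal Z)=O_p(n)$.

**Lemma 6.3.** *Assume (3.5), $\Lambda(\mathcal Z)=O_p(n)$, and*
$$\lim_{x\to\infty}\limsup_nP\big(\Lambda(F^21\{F>x\})>\varepsilon n\big)=0\quad\text{for all }\varepsilon>0.$$

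(i) *If $|g|\le F^2$, then $\sup_s|M_sg|=o_p(n)$.*

(ii) *Centering the multipliers changes $W_n^D$ uniformly by $o_p(1)$. The variables $n^{-1/2}D_jF(Z_j)$ satisfy the conditional Lindeberg condition in probability. For $f$ in the linear span of $\mathcal F$,*
$$\mathbb E[e^{iW_n^D(1,f)}\mid\mathcal A]=e^{-\Lambda f^2/(2n)}+o_p(1).\tag{6.4}$$

(iii) *Under (3.4), both convergences in Theorem 2(a) hold for every finite subclass of $\mathcal F$.*

*Proof.* By (6.1), the two assumptions on $\Lambda$ also hold for $N$. The martingale $M_s(g1\{F\le x\})$ has predictable variation at most $x^4\Lambda(\mathcal Z)$, so its supremum is $O_p(\sqrt n)$. The remainder is at most $(N+\Lambda)(F^21\{F>x\})$. This proves (i).

Centering changes $W_n^D$ by at most $o_p(n^{-1})NF=o_p(1)$. From now on the multipliers are taken to be centered, with $\xi+\mathbb E\xi$ in place of $\xi$. For every $x$, the conditional Lindeberg sum at level $\varepsilon$ is at most
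$$\frac{N(F^21\{F>x\})}{n}\,\mathbb E\xi^2+\frac{x^2N(\mathcal Z)}{n}\,\mathbb E\big[\xi^21\{\xi>\varepsilon\sqrt n/x\}\big].$$
It therefore tends to zero in probability. By (3.5) and (i), the conditional covariance of $W_n^D(s,f)$ and $W_n^D(s,g)$ is $n^{-1}\Lambda_s(fg)+o_p(1)$. Lindeberg's estimate for characteristic functions gives (6.4).

The predictable covariations of $W_n$ converge by (3.4), and $n^{-1}\Lambda(F^21\{F>\varepsilon\sqrt n\})\to0$ in probability. Rebolledo's theorem (Andersen et al., 1993, Theorem II.5.1) gives (iii) for $W_n$.

Given $\mathcal A$, the process $W_n^D$ has independent centered increments in $s$. Every subsequence has a further subsequence along which, almost surely, the Lindeberg condition holds and the covariances converge at all rational $s\in\mathcal S$. The functional Lindeberg–Feller theorem applies along it. ∎

**Lemma 6.4.** *Assume (3.3) and (3.5), and let $\mathcal F$ be Donsker. For all $\varepsilon,\delta>0$ there is a finite partition such that*
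$$\limsup_nP\Big(\sup_s\|W_n(s,\cdot)\|_{\mathcal H}+\sup_s\|W_n^D(s,\cdot)\|_{\mathcal H}>\varepsilon\Big)\le\delta.$$

*Proof.* Apply Lemma 6.1 with $\lambda=Kn\nu$ and $K$ an integer. Whatever the partition, the part $N^1$ contributes at most $2n^{-1/2}(N^1+\Lambda^1)F$ to the first supremum. Its contribution to the second has conditional mean at most $2n^{-1/2}(\mathbb E\xi)N^1F$. By (3.3) and (6.1), both are asymptotically as small in probability as we wish when $K$ is large. Fix such a $K$.

The total exposure of $N^0$ is at most $Kn\nu$. Doob's inequality for the submartingale $\|M^0_s\|_{\mathcal H}$ and Theorem 1 give
$$P\Big(\sup_s\|M_s^0\|_{\mathcal H}>x\sqrt n\Big)\le\frac{a(Kn)}{x\sqrt n}\le\frac{Ka(n)}{x\sqrt n}.$$

For the multiplier sum over $N^0$, condition on the data, the splitting and the completion $\Pi_{Kn\nu}\ge N^0$. Write $\mathbb E'$ for this conditional expectation. By quantile coupling we may assume $|D_j|\le\xi_j$. Symmetrization, the contraction principle and Jensen's inequality give
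$$\mathbb E'\Big\|\sum_{j\in N^0}D_j\delta_{Z_j}\Big\|_{\mathcal H}\le2\,\mathbb E'\Big\|\sum_{j\in N^0}\eta_j\xi_j\delta_{Z_j}\Big\|_{\mathcal H}\le2\,\mathbb E'\Big\|\sum_{z\in\Pi_{Kn\nu}}\eta_z\xi_z\delta_z\Big\|_{\mathcal H}.$$
The right side has mean at most $2Kb(n)$. Doob's inequality, applied conditionally, handles the supremum over $s$. Now choose the partition by Lemma 6.2. ∎

*Proof of Theorem 2(a).* Given a partition, replace each $f$ by a fixed representative of its cell. The resulting finite-class versions of $W_n$ and $W_n^D$ converge by Lemma 6.3. They are uniformly close to the original processes by Lemma 6.4. Hence $W_n$ is asymptotically tight and converges to a tight $G$ with the stated Gaussian marginals.

By the portmanteau theorem, $G$ inherits the bound of Lemma 6.4. The bounded Lipschitz distance between the conditional law of $W_n^D$ and the law of $G$ is at most the distance for the finite class plus
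$$\mathbb E\big[2\wedge\sup_s\|W_n^D(s,\cdot)\|_{\mathcal H}\mid\mathcal A\big]+\mathbb E\big[2\wedge\sup_s\|G(s,\cdot)\|_{\mathcal H}\big].$$
The mean of this sum is asymptotically at most $2\varepsilon+4\delta$, which is arbitrarily small. ∎

*Proof of Theorem 2(b).* We first make the bounds hold almost surely. Keep only the part $N^0$ of Lemma 6.1 with $\lambda=Kn\nu$. During an additional unit of calendar time, append a conditionally Poisson process with mean measure $(cn\nu-\Lambda^0)^+$, at a constant rate. The new total exposure lies between $cn\nu$ and $Kn\nu$. By (6.1), the new process and its compensator agree with the old ones with probability tending to one. Let $\widetilde M$ be its terminal martingale, and $\Pi_{cn\nu}$ its lower Poisson process from Theorem 1.

We use the Hoffmann-Jørgensen inequality (VW, Proposition A.1.6). If $T$ is the supremum norm of a sum of independent centered processes $X_i$, and $r^2=\mathbb E\max_i\|X_i\|^2$, then
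$$(\mathbb ET^2)^{1/2}\le C(\mathbb ET+r)\tag{6.5}$$
for a universal $C$. With $c_0=1/(16C^2)$, the Paley–Zygmund inequality then gives
$$P(T\ge\mathbb ET/2)\ge c_0\quad\text{whenever }\mathbb ET\ge r.\tag{6.6}$$
A Poisson process with mean measure proportional to $n\nu$ is a sum of $n$ i.i.d. pieces. For these $r=o(\sqrt n)$, because $\nu F^2<\infty$.

*Suppose that $W_n$ has a tight limit.* Put $k=\lceil K/c\rceil$. The two sides of (3.2), together with (6.5), give
$$\mathbb E\|\widetilde M\|_{\mathcal H}\ge a(cn),\qquad(\mathbb E\|\widetilde M\|_{\mathcal H}^2)^{1/2}\le C\big(k\,a(cn)+o(\sqrt n)\big).$$
If $n$ is large and $a(cn)>2\varepsilon\sqrt n$, the Paley–Zygmund inequality implies
$$P(\|\widetilde M\|_{\mathcal H}>\varepsilon\sqrt n)\ge\frac1{4C^2(k+1)^2}.$$
The right side does not depend on the partition. By asymptotic tightness (VW, Theorem 1.5.6), some partition makes the left side eventually smaller. For this partition, $\limsup n^{-1/2}a(n)\le2\lceil1/c\rceil\varepsilon$. Lemma 6.2 shows that $\mathcal F$ is Donsker.

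*Suppose that $W_n^D$ has a tight conditional limit.* By (6.4), $\exp(-\Lambda f^2/(2n))$ converges in probability to a constant for each $f$ in the span of $\mathcal F$. The upper bound on $\Lambda$ makes this constant positive. Polarization gives (3.4).

Since the limit is tight, we can choose a partition with $\limsup P(\|W_n^D\|_{\mathcal H}>\varepsilon)\le c_0^2/2$. Apply (6.6) conditionally on $\mathcal A$. The corresponding $r$ is $o_p(1)$ by the Lindeberg condition, so
$$\limsup_nP\big(\mathbb E[\|W_n^D\|_{\mathcal H}\mid\mathcal A]>2\varepsilon\big)\le c_0/2.\tag{6.7}$$
Choose $x_0>0$ with $\mathbb E[\xi^21\{\xi>x_0\}]\le1/4$. A multiplier with variance at least $1/2$ then satisfies $\mathbb E[|D_j|\mid\mathcal A]\ge\kappa:=1/(4x_0)$. Put
$$R_n=n^{-1/2}\Big\|\sum_{z\in\Pi_{cn\nu}}\eta_z\delta_z\Big\|_{\mathcal H}.$$
With probability tending to one, $\Pi_{cn\nu}\le N$ and all variances are at least $1/2$. On this event, contraction, Jensen's inequality and desymmetrization bound the mean of $R_n$ over the signs by $(2/\kappa)\mathbb E[\|W_n^D\|_{\mathcal H}\mid\mathcal A]$. By (6.7) and Markov's inequality,
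$$\limsup_nP\big(R_n>16\varepsilon/(\kappa c_0)\big)\le3c_0/4.$$
Thus (6.6) gives $\limsup\mathbb ER_n\le32\varepsilon/(\kappa c_0)$.

The points with positive and with negative signs form independent Poisson processes with mean measure $cn\nu/2$. Averaging over one of them gives $a(cn/2)\le\sqrt n\,\mathbb ER_n$. Subadditivity and Lemma 6.2 again show that $\mathcal F$ is Donsker. ∎

*Proof of Theorem 2(c).* By Lemma 6.1 we may assume $\Lambda\le n\nu$ a.s. Stop the process at $\sigma=\inf\{s:\|W_n(s,\cdot)\|_{\mathcal F}>x\}\wedge1$, and complete the stopped process to $\Pi_{n\nu}$ as in (6.2). On the crossing event, let $\widehat f$ be the first element of $\mathcal F\cup(-\mathcal F)$ with $W_n(\sigma,\widehat f)>x-\varepsilon$.

Given the data, $n^{-1/2}$ times the added part at $\widehat f$ is a centered compound Poisson variable with variance at most $\nu F^2$. Its characteristic exponent at $\theta$ differs from that of the normal law with equal variance by at most
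$$\nu\big(\theta^2F^2\wedge n^{-1/2}|\theta|^3F^3\big)\to0.$$
It therefore exceeds $-\varepsilon$ with conditional probability at least $1/2-o(1)$, uniformly in the data. Consequently,
$$\big(\tfrac12-o(1)\big)P\Big(\sup_s\|W_n(s,\cdot)\|_{\mathcal F}>x\Big)\le P\big(n^{-1/2}\|\Pi_{n\nu}-n\nu\|_{\mathcal F}\ge x-2\varepsilon\big).$$
By part (a), $n^{-1/2}(\Pi_{n\nu}-n\nu)$ converges to $G_\nu$. Let $n\to\infty$ and then $\varepsilon\downarrow0$. ∎

*Proof of Corollary 2.* Let $\zeta_i$ be standard exponential variables, independent of each other and of the data. Place an event with mark $X_i$ at time $i-1+\zeta_i$ if $\zeta_i<1$, and reveal the remaining information of step $i$ at time $i$. The compensator is continuous, with total exposure $\sum_i(\zeta_i\wedge1)P_i\le Kn\nu$.

Given the original data, the terminal martingale has mean $(1-e^{-1})\sum_i(\delta_{X_i}-P_i)$. Hence Jensen's inequality and Theorem 1 give
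$$\mathbb E\Big\|\sum_i(\delta_{X_i}-P_i)\Big\|_{\mathcal H}\le\frac{a(Kn)}{1-e^{-1}}.$$
Lemma 6.2 yields asymptotic tightness. The Lindeberg condition follows from $\sum_iP_i\le Kn\nu$ and $\nu F^2<\infty$, and it is preserved by conditional centering. The martingale central limit theorem gives the marginals. ∎

The estimators involve weights such as $n/Y_h$, which are not predictable. A standard pathwise argument replaces them by their limits. Write $\|g\|_{BV}$ for the supremum norm plus the total variation of $g$ on $(0,\tau]$.

**Lemma 6.5.** *Let $X_n(s,\cdot)$ be càdlàg, of finite variation and zero at $0$. Suppose that $X_n$ converges weakly in $\ell^\infty(\mathcal S_0\times[0,\tau])$ to a tight $X$ whose paths are continuous in $t$, uniformly in $s$. Let $g_n\to g$ uniformly in probability, with $g$ deterministic and $\sup_s\|g_n(s,\cdot)\|_{BV}=O_p(1)$. Then*
$$\sup_{s,t}\Big|\int_0^t(g_n-g)(s,u)\,X_n(s,du)\Big|\xrightarrow{p}0.$$
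*Moreover, integration of $g$ extends to a bounded linear map whose domain contains the paths of $X$.*

*Proof.* A monotone function is, up to a constant, a mixture of indicators of intervals. The Jordan decomposition thus gives
$$\Big|\int_0^t\phi\,dx\Big|\le2\|\phi\|_{BV}\|x\|_\infty\tag{6.8}$$
for càdlàg $x$ of finite variation with $x(0)=0$. Total variation is lower semicontinuous, so $\sup_s\|g(s,\cdot)\|_{BV}<\infty$. The last assertion follows by continuous extension.

Now compare $X_n(s,\cdot)$ with its linear interpolation on $k$ equal intervals. The interpolant has variation at most $2k\|X_n\|_\infty$. Let $\omega_{n,k}$ be the largest oscillation of $X_n$ on these intervals, over all $s$. By (6.8), the supremum in the lemma is at most
$$2\,\omega_{n,k}\sup_s\|(g_n-g)(s,\cdot)\|_{BV}+2k\|X_n\|_\infty\|g_n-g\|_\infty.$$
Let $n\to\infty$ and then $k\to\infty$. ∎

*Proof of Theorem 3.* Let $\mathcal F$ consist of the indicators of $\{hk\}\times(0,t]$, with $t$ rational or $t=\tau$. This class is Donsker, and (2.1) and (4.1) give (3.3) and (3.4). By Theorem 2(a) and right continuity, $W_n$ and $W_n^D$ converge as processes in $(s,t)$. The Gaussian limit is tight, hence uniformly continuous in its intrinsic semimetric. It is therefore continuous in $t$, uniformly in $s$.

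With probability tending to one, the $Y_h/n$ are bounded away from zero on $\mathcal S_0\times(0,\tau]$. On this event, $\mathbf V_n=\sqrt n(\widehat{\mathbf A}-\mathbf A)$ is given by the formula for $\mathbf V_n^D$ with $W_n$ in place of $W_n^D$. Each spell adds at most two to the variation of $Y_h(s,\cdot)$. Thus $n/Y_h$, $\widehat{\mathbf A}$ and $\widehat{\mathbf P}_s(0,\cdot)$ have $BV$ norms of order $O_p(1)$, uniformly in $s$.

Since $\mathbf A$ is continuous, $\mathbf P(0,u)$ has a continuous inverse of bounded variation. Duhamel's equation reads
$$\sqrt n\big(\widehat{\mathbf P}_s-\mathbf P\big)(0,t)=\Big[\int_0^t\widehat{\mathbf P}_s(0,u-)\,\mathbf V_n(s,du)\,\mathbf P(0,u)^{-1}\Big]\mathbf P(0,t).$$
By (6.8) this is uniformly $O_p(1)$. In particular, with probability tending to one all $\widehat{\mathbf P}_s(0,u)$ are invertible. The inverses converge uniformly and have $BV$ norms of order $O_p(1)$.

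Write $\widehat{\mathbf P}_s(u,t)=\widehat{\mathbf P}_s(0,u)^{-1}\widehat{\mathbf P}_s(0,t)$ in $\mathbf U_n^D$. Lemma 6.5, applied entrywise under the joint law of data and multipliers, replaces every estimated integrand by its limit. Up to uniform $o_p(1)$ terms, the original and the resampled pair are then the same bounded linear map of $W_n$ and of $W_n^D$. This proves both convergences.

The supremum norm of a nonzero tight centered Gaussian process has a continuous distribution function (Tsirelson, 1975). The distribution function of the weighted supremum and its resampled version therefore converge uniformly to the same limit, the latter in probability. The coverage statement follows. ∎

*Proof of Theorem 4.* Put $\bar x_0=q^{(1)}/q^{(0)}$. Consider the indicators $1\{u\le t\}$, with $t$ rational or $t=\tau$, together with the coordinates of $x-\bar x_0(u)$. This class is bounded, $\Lambda(\mathcal Z)=O_p(n)$, and (4.2) gives (3.4). Lemma 6.3 gives joint finite-dimensional convergence.

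The process marked by age alone has total exposure $nQ^{(0)}(\beta_0,u)\,dA(u)$, so Lemma 6.4 applies to the indicators. Put each of the finitely many other functions in a cell of its own. The proof of Theorem 2(a) then gives joint convergence of $W_n$, and conditional convergence of $W_n^D$, on the whole class.

For $\beta$ near $\beta_0$, the functions $1/Q^{(0)}(\beta,\cdot)$ and $\bar x(\beta,\cdot)$ have $BV$ norms of order $O_p(1)$ by (4.2). Since the covariates are bounded, the $Q^{(r)}$ are locally Lipschitz in $\beta$ with constants of order $O_p(1)$, uniformly in $t$.

The definition of $\bar x$ gives $\int(x-\bar x(\beta_0,u))\,d\Lambda=0$. By Lemma 6.5, the normalized score at $\beta_0$ is therefore
$$\int\big(x-\bar x(\beta_0,u)\big)\,dW_n=\int\big(x-\bar x_0(u)\big)\,dW_n+o_p(1).$$
Further, $I_n(\beta)=n^{-1}\int\big(Q^{(2)}/Q^{(0)}-\bar x^{\otimes2}\big)(\beta,u)\,N(du)$. By (4.2) and Lemma 6.3(i), it tends to $\Sigma$ in probability, uniformly on any shrinking neighborhood of $\beta_0$. Concavity of the log partial likelihood shows that $\widehat\beta$ exists with probability tending to one, and that
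$$\sqrt n(\widehat\beta-\beta_0)=\Sigma^{-1}\int\big(x-\bar x_0(u)\big)\,dW_n+o_p(1).$$
Expanding $\widehat A(t)=\int_0^tN(du)/(nQ^{(0)}(\widehat\beta,u))$ at $\beta_0$, and using (6.8) and Lemma 6.5, gives uniformly in $t$
$$\sqrt n(\widehat A-A)(t)=\int_0^t\frac{W_n(du)}{q^{(0)}(u)}-\sqrt n(\widehat\beta-\beta_0)^\top\int_0^t\bar x_0\,dA+o_p(1).$$
By Lemma 6.5, $(b_n^D,B_n^D)$ has the same two expansions with $W_n^D$ in place of $W_n$. The limiting score has covariance $\Sigma$, which completes the proof. ∎
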